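# Partitioned Multiprocessor Packing of Sporadic Real-Time Tasks within a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the processor speed is fixed, a system designer has to decide how many processors a set of sporadic real-time tasks needs. This paper studies that question under partitioned scheduling, where it is known as the multiprocessor partitioned packing problem. For constrained and arbitrary deadlines, the best earlier guarantees are due to Chen, Bansal, Chakraborty, and von der Brüggen. They depend on the task parameters and are unbounded in general. We give the first polynomial-time algorithm with a constant approximation factor. If an arbitrary-deadline task set can be partitioned onto $M^*$ processors under any scheduling policy, the algorithm partitions it onto at most $945M^*$ processors of the same speed, each scheduled with deadline-monotonic priorities. The result therefore covers both EDF and fixed-priority scheduling. We also rule out two simpler approaches. First-fit deadline-monotonic partitioning loses a factor $\Omega(N^{1/3})$ on $N$ tasks, even with exact schedulability tests. Moreover, a task set that is globally schedulable on two processors may need $N$ processors when partitioned.

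## 1 Introduction

Recurrent activities in real-time systems are commonly described by *sporadic tasks* [20]. A task $\tau_i$ releases jobs at least $T_i$ time units apart. Each job needs up to $C_i$ units of processor time within $D_i$ time units of its release. The deadlines of a task set are *implicit* if $D_i=T_i$ for all tasks, *constrained* if $D_i\le T_i$ for all tasks, and *arbitrary* if no relation is assumed.

On one preemptive processor, earliest-deadline-first (EDF) scheduling meets all deadlines whenever any policy does [18]. Many operating systems instead give each task a fixed priority. The usual choice is the deadline-monotonic (DM) order, which favors tasks with small $D_i$.

On a multiprocessor, *partitioned scheduling* binds every task to one processor. Finding a feasible partition generalizes bin packing, so an efficient algorithm must be granted either faster processors or more of them.

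With faster processors, constant guarantees are well established. *Deadline-monotonic partitioning* [2, 11] assigns the tasks greedily in DM order. On $M$ processors, its speedup factor is at most $3-\frac1M$. Chen and Chakraborty [6] proved this for EDF, and Chen [4] proved it for fixed priorities. There are also approximation schemes whose running time depends on the ratio between the largest and smallest deadline [1, 7].

Much less is known about minimizing the number of processors at the original speed. This is the *multiprocessor partitioned packing problem* [7]. For implicit deadlines, it has an asymptotic polynomial-time approximation scheme (APTAS) under EDF [10] and an asymptotic $\frac32$-approximation under fixed priorities [16].

For constrained and arbitrary deadlines, the closest work is by Chen, Bansal, Chakraborty, and von der Brüggen [5]. Under EDF, they obtain a factor $2\Lambda$ and an asymptotic factor $\frac{2}{1-\gamma}$, where

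$$\Lambda=\max_i\max\left\{\frac{T_i}{D_i},1\right\},\qquad \gamma=\max_i\frac{C_i}{\min\{T_i,D_i\}}.$$

Neither factor is bounded. They also show that deadline-monotonic partitioning with best-fit or worst-fit loses a factor $\Omega(N)$ on $N$ tasks. Finally, they exclude an APTAS and any absolute factor below $2$, unless $\mathcal P=\mathcal{NP}$. To our knowledge, it has remained open whether first-fit, or any other polynomial-time algorithm, achieves a constant factor.

The obstacle is formed by tasks whose slack $D_i-C_i$ is tiny compared with $D_i$. Any constant speedup gives such tasks a constant fraction of slack, but extra processors do not. Jobs with little slack are also the hard case in online machine minimization [8, 14]. The algorithms for that problem allow migration and do not produce task partitions.

| | earlier results | this paper |
|---|---|---|
| partitioned EDF | $2\Lambda$; asymptotically $\frac{2}{1-\gamma}$ [5] | $945$ |
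| partitioned fixed-priority | no constant factor known | $945$ |
| lower bounds for deadline-monotonic partitioning | $\Omega(N)$ for best-fit and worst-fit [5] | $\Omega(N^{1/3})$ for first-fit |
| hardness under EDF | no APTAS, no factor $2-\epsilon$ [5, 7] | |

*Table 1: Approximation factors for the packing problem with constrained or arbitrary deadlines.*

**Our Contributions:** Table 1 compares our results with the earlier ones.

- We give a deterministic polynomial-time $945$-approximation for arbitrary deadlines (Theorem 1). The output needs only DM scheduling, while the optimum may use any uniprocessor policy. In view of the hardness results in [5, 7], only the value of the constant can be improved.
- We show that first-fit deadline-monotonic partitioning has no constant factor, whether the schedulability test is approximate or exact (Theorem 2).
- We show that the number of processors needed under partitioned scheduling is not bounded by any function of the number needed under global scheduling (Theorem 3).

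Our starting point is the argument with which Chen [4] sharpened the speedup analysis of Fisher, Baruah, and Baker [11]. When every processor rejects a task, the violated conditions can be added into one inequality that no longer depends on the assignment. We apply this argument to selected subsets of the tasks. It shows that a subset in which each task's interference is at most a constant times its *slack* fits onto a constant number of processors. The new work is to partition the input into $O(M^*)$ such subsets.

## 2 System Models and Preliminary Results

### 2.1 Task and Platform Model

The input is a set $\mathbf T=\{\tau_1,\dots,\tau_N\}$ of independent preemptive sporadic tasks. The parameters $C_i,T_i,D_i$ are positive rationals encoded in binary. We assume $C_i\le\min\{T_i,D_i\}$, since otherwise $\tau_i$ is infeasible on its own. All processors have speed $1$.

The *utilization*, *slack*, and *relative slack* of $\tau_i$ are

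$$U_i=\frac{C_i}{T_i},\qquad S_i=D_i-C_i,\qquad \sigma_i=\frac{S_i}{D_i}.$$

Tasks are numbered so that $D_1\le\dots\le D_N$, and under DM a smaller index means a higher priority. For $\mathbf X\subseteq\mathbf T$, let $U(\mathbf X)=\sum_{\tau_i\in\mathbf X}U_i$ and $\mathbf X^{<k}=\{\tau_i\in\mathbf X: i<k\}$.

### 2.2 Problem Definition

A task set is *feasible* if some policy, equivalently EDF, meets all its deadlines on one processor. Subsets of feasible sets are feasible. Let $M^*$ be the smallest number of feasible sets into which $\mathbf T$ can be partitioned.

We seek a partition into at most $\rho M^*$ DM-schedulable sets. Such sets are also EDF-schedulable, and every fixed-priority solution uses at least $M^*$ processors. The partition is therefore a $\rho$-approximation for both the EDF and the fixed-priority version of the problem. The algorithm is not given $M^*$.

### 2.3 Schedulability Conditions and Chain Partitions

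We use three published results. The first involves the *demand bound function*

$$dbf(\tau_i,t)=\max\left\{0,\left\lfloor\frac{t-D_i}{T_i}\right\rfloor+1\right\}C_i .$$

It satisfies

$$dbf(\tau_i,t)\ge\max\{C_i,\;U_i(t-D_i)\}\qquad\text{for } t\ge D_i. \tag{1}$$

**Lemma 1 (Baruah, Mok, and Rosier [3]).** *A feasible set $\mathbf X$ satisfies $U(\mathbf X)\le1$ and $\sum_{\tau_i\in\mathbf X}dbf(\tau_i,t)\le t$ for all $t>0$.*

Define the normalized *interference* of $\mathbf X$ on $\tau_k$ as

$$J(\mathbf X,k)=\sum_{\tau_i\in\mathbf X^{<k}}\left(\frac{C_i}{D_k}+U_i\right).$$

**Lemma 2 (Fisher, Baruah, and Baker [11]; see also [4, Section 3.2]).** *An arbitrary-deadline task set $\mathbf X$ is DM-schedulable on one processor if every $\tau_k\in\mathbf X$ satisfies*

$$J(\mathbf X,k)\le\sigma_k\qquad\text{and}\qquad U_k+U(\mathbf X^{<k})\le1. \tag{2}$$

We call Eq. (2) the *linear test*.

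**Lemma 3 (Dilworth [9], Fulkerson [12]).** *In a finite partial order, the minimum number of chains that partition the elements equals the maximum size of an antichain. A minimum chain partition can be computed in polynomial time.*

## 3 Packing by Deadline-Monotonic Partitioning

This section describes the subroutine that allocates processors and the task subsets to which we apply it.

### 3.1 Summing over the Processors

Let $\mathrm{DMP}(\mathbf X)$ denote deadline-monotonic partitioning of $\mathbf X$ with the linear test. It starts with no processor and takes the tasks by increasing index. Each task goes to any open processor on which it satisfies Eq. (2). If there is none, it goes to a new processor, where Eq. (2) holds trivially.

The next lemma is the summation argument from the proof of Theorem 2 in [4], stated in terms of slack.

**Lemma 4.** *Let $M$ be a positive integer. Suppose that every $\tau_k\in\mathbf X$ satisfies $U_k\le\frac89$ and $J(\mathbf X,k)\le M\min\{\sigma_k,\frac19\}$. Then $\mathrm{DMP}(\mathbf X)$ opens at most $M$ processors.*

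**Proof.** Suppose that $\tau_k$ opens processor $M+1$. At that moment, the contents $\mathbf X_1,\dots,\mathbf X_M$ of the first $M$ processors partition $\mathbf X^{<k}$. Each processor $m$ rejects $\tau_k$, so

$$J(\mathbf X_m,k)>\sigma_k\qquad\text{or}\qquad J(\mathbf X_m,k)\ge U(\mathbf X_m)>1-U_k\ge\tfrac19 .$$

Summing over $m$ gives $J(\mathbf X,k)>M\min\{\sigma_k,\frac19\}$, a contradiction. ∎

### 3.2 Task Classes and Admissible Sets

As in machine minimization [8, 14], we separate tasks by relative slack. A task $\tau_i$ is

- *heavy* if $U_i>\frac89$,
- *loose* if $U_i\le\frac89$ and $\sigma_i\ge\frac19$, and
- *tight* if $U_i\le\frac89$ and $\sigma_i<\frac19$.

A tight task has $C_i>\frac89D_i>8S_i$. Its *window* is the interval

$$I_i=(S_i,C_i].$$

The window is a range of durations and does not refer to a position in a schedule. We say that $I_i$ is *left of* $I_k$ if $C_i\le S_k$.

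The *tolerance* $z_i$ of a tight task is the smallest integer power of two that is at least $\frac87\sigma_i$. If $\sigma_i=0$, we set $z_i=0$. Thus $z_i$ is a non-decreasing function of $\sigma_i$, and

$$\tfrac87\sigma_i\le z_i\le\tfrac{16}7\sigma_i. \tag{3}$$

A tight task is *dominant* if $U_i>z_i$, and *regular* if $U_i\le z_i$.

**Definition 1.** A set $\mathbf X$ of tight tasks is *$q$-admissible* if its windows are pairwise disjoint and $U(\mathbf X^{<k})\le qz_k$ for every $\tau_k\in\mathbf X$.

### 3.3 Algorithm, Time Complexity, and Correctness

> **Algorithm 1: Packing sporadic tasks**
>
> **Input:** task set $\mathbf T$.
>
> 1. Give each heavy task its own processor.
> 2. Apply DMP to the set of loose tasks.
> 3. Partition the dominant tasks into $2$-admissible sets (Lemma 9).
> 4. Compute a threshold for each regular task (Section 5.1).
> 5. Partition the regular tasks into tracks (Section 5.2).
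> 6. Regroup the tracks into $2$-admissible and $3$-admissible sets (Section 5.3).
> 7. Apply DMP, on fresh processors, to each set from Steps 3 and 6.

Every processor in the output passes the linear test, so the partition is DM-schedulable by Lemma 2.

Step 4 takes polynomial time by Lemma 10. The other steps consist of sorting, counting, greedy scans, and two applications of Lemma 3. All numbers involved have polynomial encoding length. Hence Algorithm 1 runs in polynomial time, and it remains to count the processors.

## 4 Analysis for Heavy, Loose, and Dominant Tasks

### 4.1 Heavy and Loose Tasks

These two classes can be charged to utilization and demand. The bound for loose tasks is the fixed-priority counterpart of the $\frac{2}{1-\gamma}$ bound in [5].

**Lemma 5.** *Steps 1 and 2 together use at most $19M^*$ processors.*

**Proof.** A feasible set contains at most one heavy task, so Step 1 uses at most $M^*$ processors.

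Summing Lemma 1 over an optimal partition and using Eq. (1) gives $U(\mathbf T)\le M^*$ and $\sum_{i<k}C_i\le M^*D_k$. Thus $J(\mathbf T,k)\le2M^*=18M^*\cdot\frac19$ for all $k$. By Lemma 4, Step 2 uses at most $18M^*$ processors. ∎

### 4.2 Admissibility and Schedulability

For tight tasks, admissibility and schedulability agree up to a constant number of processors. We begin with two properties of windows.

**Lemma 6.** *Let $\tau_i$ and $\tau_k$ be tight.*

*(a) If $i<k$ and $I_i\cap I_k=\emptyset$, then $I_i$ is left of $I_k$ and $D_i<D_k/8$.*

*(b) If $I_i\subseteq I_k$, then $z_k\le z_i$.*

**Proof.** If $C_i\le S_k$, then $D_i<\frac98C_i\le\frac98S_k<D_k/8$. In the same way, $C_k\le S_i$ would give $D_k<D_i$, which is impossible for $i<k$. This proves (a).

In (b), we have $S_k\le S_i$ and $C_k\ge C_i$. Hence $\sigma_k=\frac{S_k}{S_k+C_k}\le\frac{S_i}{S_i+C_i}=\sigma_i$, and so $z_k\le z_i$. ∎

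By (a), the index order and the left-to-right order coincide on any set with pairwise disjoint windows. We use this fact throughout.

**Lemma 7.** *Every feasible set $\mathbf X$ of tight tasks is $1$-admissible.*

**Proof.** Let $\tau_k\in\mathbf X$. Lemma 1 at $t=D_k$ gives

$$\sum_{\tau_i\in\mathbf X^{<k}}dbf(\tau_i,D_k)\le D_k-C_k=S_k .$$

By Eq. (1), each $\tau_i\in\mathbf X^{<k}$ has $C_i\le S_k$. The windows are therefore pairwise disjoint.

Lemma 6(a) and Eq. (1) now give $dbf(\tau_i,D_k)\ge\frac78U_iD_k$. It follows that $U(\mathbf X^{<k})\le\frac87\sigma_k\le z_k$. ∎

**Lemma 8.** *DMP uses at most $6$ processors for a $2$-admissible set and at most $8$ processors for a $3$-admissible set.*

**Proof.** Let $\mathbf X$ be $q$-admissible and let $\tau_k\in\mathbf X$. Consecutive tasks $\tau_i,\tau_j$ of $\mathbf X$ satisfy $C_i\le S_j<C_j/8$. Hence

$$\sum_{\tau_i\in\mathbf X^{<k}}C_i\le S_k\left(1+\tfrac18+\tfrac1{64}+\cdots\right)=\tfrac87S_k .$$

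With Eq. (3), this yields $J(\mathbf X,k)\le\frac{8+16q}{7}\sigma_k$. The coefficient is less than $6$ for $q=2$ and equals $8$ for $q=3$. Since $\sigma_k<\frac19$, Lemma 4 applies. ∎

### 4.3 Dominant Tasks

**Lemma 9.** *The dominant tasks can be partitioned in polynomial time into at most $M^*$ sets that are $2$-admissible.*

**Proof.** For dominant tasks, write $\tau_i\prec\tau_k$ if $I_i$ is left of $I_k$ and $U_i\le z_k$. This is a strict partial order, because $\tau_i\prec\tau_k\prec\tau_l$ implies $U_i\le z_k<U_k\le z_l$.

By Lemma 7, the dominant tasks on any processor of an optimal partition form a chain. Lemma 3 therefore yields a partition into at most $M^*$ chains.

Let $\tau_{k_1}\prec\tau_{k_2}\prec\cdots$ be a chain. Its windows are pairwise disjoint. Since $z_{k_s}<U_{k_s}\le z_{k_{s+1}}$, the values $z_{k_2},z_{k_3},\dots$ are strictly increasing powers of two. For every $r\ge 2$, we obtain

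$$U_{k_1}+\dots+U_{k_{r-1}}\le z_{k_2}+\dots+z_{k_r}\le2z_{k_r}.$$

So the chain is $2$-admissible. ∎

## 5 Analysis for Regular Tasks

The proof of Lemma 9 fails for regular tasks in two ways. The relation $\prec$ is no longer transitive, and many small utilizations can add up to far more than a later tolerance.

We treat these difficulties separately. Section 5.1 replaces each utilization $U_j$ by a threshold $\theta_j\ge U_j$. Section 5.2 resolves all *pairwise* conflicts with respect to the thresholds. Section 5.3 then repairs the accumulated utilization.

All tasks in Sections 5.1–5.3 are regular, and we assume that there is at least one.

### 5.1 Thresholds from a Fractional Packing

**Lemma 10.** *Let $\mu=200N$. In polynomial time, one can compute $1$-admissible sets $\mathbf K_1,\dots,\mathbf K_L$ of regular tasks, not necessarily distinct, such that each regular task belongs to $\mathbf K_h$ for exactly $\mu$ indices $h$, and*

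$$L\le\tfrac54\mu M^*. \tag{4}$$

The proof uses standard techniques and is given in Appendix A.

For $\tau_j\in\mathbf K_h$, define

$$w_h(j)=\max\{U_j,\;U(\mathbf K_h^{<j})\}.$$

These values satisfy

$$w_h(j)\le z_l\qquad\text{for all }\tau_j,\tau_l\in\mathbf K_h\text{ with } j\le l. \tag{5}$$

For $l=j$, this holds because $\tau_j$ is regular and $\mathbf K_h$ is $1$-admissible. For $l>j$, it follows from $w_h(j)\le U(\mathbf K_h^{<l})\le z_l$.

The *threshold* $\theta_j$ is the $(\mu/2)$-th smallest of the $\mu$ values $w_h(j)$. Taking a median of a fractional solution in this way follows the filtering idea of Lin and Vitter [17]. By Eq. (5),

$$U_j\le\theta_j\le z_j. \tag{6}$$

An index $h$ with $\tau_j\in\mathbf K_h$ is *high for $\tau_j$* if $w_h(j)\ge\theta_j$. It is *low for $\tau_j$* if $w_h(j)\le\theta_j$. Every task has at least $\mu/2$ high indices and at least $\mu/2$ low indices. Section 5.2 uses the high ones, and Section 5.3 uses the low ones.

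### 5.2 Partitioning into Tracks

**Definition 2.** A *track* is a set of regular tasks with pairwise disjoint windows such that $\theta_j\le z_k$ for any two members $\tau_j,\tau_k$ with $j<k$.

We obtain the tracks as color classes. Each task $\tau_j$ receives a range $(\alpha_j,\beta_j]$ of permitted colors. The ranges will separate tasks that violate the threshold condition, so that the coloring only has to separate overlapping windows.

Define the index sets

$$A_j=\{h:\ \text{some }\tau_l\in\mathbf K_h\text{ has } C_l>C_j\text{ and } z_l<\theta_j\},$$

$$P_j=\{h:\ \text{some }\tau_l\in\mathbf K_h\text{ has } C_l>S_j\text{ and } z_l\le z_j\},$$

and put

$$\alpha_j=\frac{32}{\mu}|A_j|,\qquad \beta_j=\frac{32}{\mu}\min\{|P_i|:\ \tau_i\text{ is regular and } I_i\subseteq I_j\}.$$

The minimum exists because $i=j$ is allowed. By Eq. (4), $\beta_j\le40M^*$.

**Lemma 11.** *The ranges have the following properties.*

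*(a) If $I_i\subseteq I_j$, then $\beta_j\le\beta_i$.*

*(b) If $I_j$ is left of $I_k$ and $z_k<\theta_j$, then $\beta_k\le\alpha_j$.*

*(c) Let $\mathbf Y$ be a nonempty set of tasks whose windows contain a common point $t$. If $\alpha\le\alpha_j$ and $\beta_j\le\beta$ for all $\tau_j\in\mathbf Y$, then $|\mathbf Y|\le(\beta-\alpha)/8$.*

**Proof.** In (a), every candidate in the minimum for $\beta_i$ is also a candidate for $\beta_j$.

In (b), a task $\tau_l$ with $C_l>S_k$ and $z_l\le z_k$ also satisfies $C_l>C_j$ and $z_l<\theta_j$. So $P_k\subseteq A_j$, and $\beta_k\le\frac{32}{\mu}|P_k|\le\alpha_j$.

For (c), choose for each $\tau_j\in\mathbf Y$ an index $\pi(j)$ that attains the minimum in $\beta_j$. Then $I_{\pi(j)}\subseteq I_j$ and $\frac{32}\mu|P_{\pi(j)}|\le\beta$. Split $\mathbf Y$ into two parts according to whether $S_{\pi(j)}<t$. It suffices to show that a nonempty part $\mathbf Y'$ has at most $(\beta-\alpha)/16$ tasks.

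We first find an index $p\in\{\pi(j):\tau_j\in\mathbf Y'\}$ such that

$$C_j>S_p\quad\text{and}\quad z_j\le z_p\qquad\text{for all }\tau_j\in\mathbf Y'. \tag{7}$$

**Case 1:** $S_{\pi(j)}<t$ throughout $\mathbf Y'$. Choose $p$ with the largest $z_p$. Then $C_j\ge t>S_p$, and Lemma 6(b) gives $z_j\le z_{\pi(j)}\le z_p$.

**Case 2:** $S_{\pi(j)}\ge t$ throughout $\mathbf Y'$. Choose $p$ with the smallest $C_p$. Then

$$S_j<t\le S_p<C_p\le C_{\pi(j)}\le C_j .$$

Thus $C_j>S_p$ and $I_p\subseteq I_j$, and Lemma 6(b) gives $z_j\le z_p$.

Now let $\tau_e$ have the smallest threshold in $\mathbf Y'$. We count the members of $P_p$ using four observations.

1. $A_e\subseteq P_p$. Indeed, if $C_l>C_e$ and $z_l<\theta_e$, then Eqs. (6) and (7) give $C_l>S_p$ and $z_l\le z_p$.
2. If $h$ is high for some $\tau_j\in\mathbf Y'$, then $h\in P_p$. This follows from Eq. (7), since $\tau_j\in\mathbf K_h$.
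3. Such an $h$ is not in $A_e$. To see this, let $\tau_l\in\mathbf K_h$ have $C_l>C_e$. Since $C_e\ge t>S_j$, the window $I_l$ is not left of $I_j$, so $l\ge j$. Eq. (5) then gives $z_l\ge w_h(j)\ge\theta_j\ge\theta_e$.
4. No index is high for two tasks of $\mathbf Y'$, because their windows intersect at $t$.

Consequently, $|P_p|\ge|A_e|+\frac\mu2|\mathbf Y'|$. Multiplying by $32/\mu$ gives $\beta\ge\alpha+16|\mathbf Y'|$, as required. ∎

Applying (c) to a single task shows that $\beta_j>\alpha_j$.

**Coloring rule.** Process the tasks by non-decreasing $\beta_j$, and break ties by non-increasing window length $C_j-S_j$. Give $\tau_j$ the smallest integer color $\chi_j>\alpha_j$ that is not used by a previously processed task whose window meets $I_j$.

**Lemma 12.** *Every task satisfies $\chi_j\le\beta_j$.*

**Proof.** Suppose that $\chi_j>\beta_j$, and write $\beta=\beta_j$. Consider only $\tau_j$ and the tasks processed before it. Each such task $\tau_i$ has $\beta_i\le\beta$, so its *gap* $g_i=\beta-\alpha_i$ is positive. Call $\tau_i$ *displaced* if

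$$\chi_i>\alpha_i+\frac{g_i}2=\beta-\frac{g_i}2 .$$

Task $\tau_j$ is displaced. Let $\tau_k$ be a displaced task with the largest gap, and write $g=g_k$.

Every integer in $(\alpha_k,\alpha_k+g/2]$ is the color of a task that was processed before $\tau_k$ and whose window meets $I_k$. Let $\mathbf Y$ consist of $\tau_k$ and one such task for each of these integers. Then

$$|\mathbf Y|\ge\lfloor g/2\rfloor+1>g/2. \tag{8}$$

*Every $\tau_i\in\mathbf Y$ has $g_i\le2g$.* If $\tau_i$ is displaced, then $g_i\le g$ by the choice of $\tau_k$. Otherwise, $\beta-g=\alpha_k<\chi_i\le\beta-g_i/2$, so $g_i<2g$.

Thus $\alpha_i\ge\beta-2g$ and $\beta_i\le\beta$ throughout $\mathbf Y$. By Lemma 11(c), any point lies in the windows of at most $2g/8=g/4$ tasks of $\mathbf Y$.

*Two points meet all windows of $\mathbf Y$.* No $\tau_i\in\mathbf Y$ has $I_i\subsetneq I_k$. Otherwise, Lemma 11(a) and the tie-breaking rule would place $\tau_k$ before $\tau_i$. So each $\tau_i\in\mathbf Y$ has $S_i\le S_k$ or $C_i\ge C_k$.

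Fix $t_1>S_k$ smaller than every execution time that exceeds $S_k$. Since $I_i$ meets $I_k$, it contains $t_1$ if $S_i\le S_k$, and it contains $C_k$ if $C_i\ge C_k$.

It follows that $|\mathbf Y|\le g/2$, which contradicts Eq. (8). ∎

**Corollary 1.** *The color classes partition the regular tasks into at most $40M^*$ tracks.*

**Proof.** Each color is an integer with $0<\chi_j\le\beta_j\le40M^*$. Tasks of the same color have disjoint windows by the coloring rule. If $I_j$ is left of $I_k$ and $z_k<\theta_j$, then Lemmas 11(b) and 12 give $\chi_k\le\beta_k\le\alpha_j<\chi_j$. Such a pair never shares a color. ∎

### 5.3 From Tracks to Admissible Sets

A track may still carry too much utilization. We cut out the excess in blocks and then combine blocks from different tracks.

The *level* of a task $\tau_j$ is

$$\lambda_j=\min\{z_k:\ \tau_k\text{ is on the track of }\tau_j\text{ and } k\ge j\}.$$

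Levels are powers of two and do not decrease along a track. By Definition 2 and Eq. (6),

$$U_j\le\theta_j\le\lambda_j\le z_j. \tag{9}$$

For each track and each level $\lambda$ that occurs on it, scan the tasks of level $\lambda$ from left to right and collect them in a group. As soon as the utilization of the group exceeds $\lambda$, close the group and start an empty one. A closed group $\mathbf B$ is a *block* of level $\lambda(\mathbf B)=\lambda$.

Without its last task, a block has utilization at most $\lambda(\mathbf B)$. By Eq. (9),

$$\lambda(\mathbf B)<U(\mathbf B)\le2\lambda(\mathbf B). \tag{10}$$

The tasks of a track that belong to no block form its *remainder*.

For two blocks, from the same track or different tracks, write $\mathbf B\prec\mathbf B'$ if $\lambda(\mathbf B)<\lambda(\mathbf B')$ and every window of $\mathbf B$ is left of every window of $\mathbf B'$. This is a strict partial order.

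Step 6 of Algorithm 1 computes a minimum chain partition of the blocks. It outputs the union of each chain and the remainder of each track.

**Lemma 13.** *Every remainder is $2$-admissible. The union of any chain of blocks is $3$-admissible.*

**Proof.** In both cases, the windows are pairwise disjoint by construction.

In a remainder, the tasks of level $\lambda$ have total utilization at most $\lambda$. The tasks preceding $\tau_k$ have level at most $\lambda_k$. Their utilization is therefore at most $\lambda_k+\lambda_k/2+\dots\le2z_k$.

In a chain, let $\tau_k$ belong to the block $\mathbf B$. The tasks preceding it in $\mathbf B$ contribute at most $\lambda_k$. The earlier blocks have distinct levels below $\lambda_k$. By Eq. (10), they contribute at most $2(\lambda_k/2+\lambda_k/4+\cdots)=2\lambda_k$. The total is at most $3z_k$. ∎

**Lemma 14.** *Every antichain of blocks has at most $85M^*$ members.*

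**Proof.** Fix an antichain. The blocks of one track lie from left to right with non-decreasing levels. Hence all antichain blocks on the same track have the same level.

On each track, discard the first and the last antichain block. By Corollary 1, at most $80M^*$ blocks are discarded. Let $r$ be the number of antichain blocks that remain, and let $\mathbf Z$ be their union. We show that $r\le5M^*$.

We claim that

$$\lambda_i\ge\lambda_j\qquad\text{whenever }\tau_i,\tau_j\in\mathbf Z\text{ and } I_i\text{ is left of } I_j. \tag{11}$$

Let $\mathbf B^-$ be the first antichain block on the track of $\tau_i$. It has level $\lambda_i$, and all its windows are left of $I_i$. Let $\mathbf B^+$ be the last antichain block on the track of $\tau_j$. It has level $\lambda_j$, and $I_j$ is left of all its windows. If $\lambda_i<\lambda_j$, then $\mathbf B^-\prec\mathbf B^+$, which is impossible in an antichain. This proves Eq. (11).

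For $h=1,\dots,L$, let $\mathbf Z_h$ be the set of tasks in $\mathbf Z$ for which $h$ is low. Suppose that $\mathbf Z_h$ is nonempty, and let $\tau_k$ be its last task. Since $\mathbf Z_h\subseteq\mathbf K_h$, its windows are pairwise disjoint. By Eq. (11), $\lambda_k$ is the smallest level in $\mathbf Z_h$. Therefore

$$\sum_{\tau_j\in\mathbf Z_h}\frac{U_j}{\lambda_j}\le\frac{U(\mathbf K_h^{<k})+U_k}{\lambda_k}\le\frac{2w_h(k)}{\lambda_k}\le\frac{2\theta_k}{\lambda_k}\le2 .$$

Each task has at least $\mu/2$ low indices. By Eq. (10), each remaining block contributes more than $1$ to $\sum_{\tau_j\in\mathbf Z}U_j/\lambda_j$. Summing over $h$ gives

$$\frac\mu2\,r\le\frac\mu2\sum_{\tau_j\in\mathbf Z}\frac{U_j}{\lambda_j}\le\sum_{h=1}^L\sum_{\tau_j\in\mathbf Z_h}\frac{U_j}{\lambda_j}\le2L .$$

By Eq. (4), $r\le4L/\mu\le5M^*$. ∎

### 5.4 Approximation Factor

**Theorem 1.** *For every arbitrary-deadline sporadic task set, Algorithm 1 computes in polynomial time a partition onto at most $945M^*$ unit-speed processors, each of which is DM-schedulable.*

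**Proof.** Correctness and running time were established in Section 3.3. The processors are counted as follows.

- Heavy and loose tasks use at most $19M^*$ processors, by Lemma 5.
- Dominant tasks use at most $6M^*$ processors, by Lemmas 8 and 9.
- Remainders use at most $6\cdot40M^*$ processors, by Corollary 1 and Lemmas 8 and 13.
- Chains of blocks use at most $8\cdot85M^*$ processors, by Lemmas 3, 8, 13, and 14.

The sum is $(19+6+240+680)M^*=945M^*$. ∎

**Corollary 2.** *The multiprocessor partitioned packing problem has a polynomial-time $945$-approximation under EDF, under DM, and under optimally assigned fixed priorities.*

**Proof.** The partition in Theorem 1 is valid under each of these policies, and the optimum for each is at least $M^*$. ∎

## 6 Lower-Bound Analysis

The speedup results in [4, 6] need only one pass of deadline-monotonic partitioning. Their proofs compare with necessary conditions that hold even for global scheduling. We now show that neither simplification carries over to packing.

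### 6.1 First-Fit with Approximate or Exact Tests

Best-fit and worst-fit were excluded in [5]. *First-fit* assigns each task to the lowest-numbered processor that accepts it.

The next theorem covers every test that accepts only feasible sets and accepts all sets passing the linear test. This includes the linear test itself, the approximate EDF test of [2], and the exact DM and EDF tests.

**Theorem 2.** *For every $n\ge2$, there is a constrained-deadline task set with $N\le n^3$ and $M^*\le2n-1$ on which first-fit deadline-monotonic partitioning uses $n^2$ processors, under any such test. Its approximation factor is therefore $\Omega(N^{1/3})$.*

**Proof.** Let $b=2n^3$ and $Q=b^{2n+1}$. For each *stage* $s=1,\dots,n$ and each $r=1,\dots,n$, create a group $\mathbf G_{s,r}$ of $r$ tasks as follows.

- All tasks in the group have $D=Q^{(s-1)n+r}$ and $C=(1-b^{-2s})D$.
- The task with the largest index is the *spoiler*. Its utilization is $b^{-2s-1}$.
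- The other $r-1$ tasks are *fillers*. Each has utilization $b^{-2n-1}$.

The periods $T=C/U$ exceed the deadlines, and $N=n^2(n+1)/2\le n^3$. The construction has three properties.

1. Two tasks of the same group are infeasible together, since $C>D/2$.

2. A spoiler $\tau_i$ of stage $s$ is infeasible together with any task $\tau_k$ of a later stage. Indeed, Eq. (1) gives
$$dbf(\tau_i,D_k)\ge b^{-2s-1}D_k/2>b^{-2s-2}D_k\ge S_k .$$

3. A task $\tau_k$ of stage $s$ satisfies Eq. (2) when added to any set $\mathbf X$ of tasks from earlier groups that contains no spoiler of an earlier stage. Each $\tau_i\in\mathbf X$ has $C_i/D_k\le1/Q\le b^{-2s-1}$ and $U_i\le b^{-2s-1}$. So $J(\mathbf X,k)\le2n^3b^{-2s-1}=\sigma_k$. Also, $U_k+U(\mathbf X)\le U_k+\sigma_k\le1$.

We claim that exactly $sn$ processors are open after stage $s$, and that each holds a spoiler. Assume this for $s-1$. By property 2, the first $(s-1)n$ processors reject every task of stage $s$. By properties 1 and 3, any other processor accepts such a task exactly when it holds no task of the same group.

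The $i$-th task of $\mathbf G_{s,r}$ therefore goes to processor $(s-1)n+i$. In particular, the spoiler goes to processor $(s-1)n+r$. This proves the claim, so first-fit uses $n^2$ processors.

For a better partition, give each stage one processor for its spoilers. Then, for $i=1,\dots,n-1$, put the $i$-th fillers of all groups together on one further processor. By property 3, all $2n-1$ processors pass the linear test. ∎

### 6.2 Comparison with Global Scheduling

For a known collection of jobs, forbidding migration costs only a constant factor in the number of processors. Kalyanasundaram and Pruhs [15] proved this, and Megow and Zondervan [19] obtained the tight bound of $2M-1$ processors. No such bound holds when all jobs of a task must share a processor.

Under *global DM* on two processors, the two highest-priority tasks with pending jobs execute at each instant.

**Theorem 3.** *For every $N\ge2$, there is a constrained-deadline set of $N$ tasks that is schedulable by global DM on two processors and has $M^*=N$.*

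**Proof.** Let $b=8N^2$, and set

$$D_i=b^i,\qquad C_i=b^i-b^{i-1},\qquad T_i=b^{i+1}/2 .$$

For $i<k$, the ratio $D_k/T_i=2b^{k-i-1}$ is an integer, and $D_i\le T_i$. Hence

$$dbf(\tau_i,D_k)=\frac{D_k}{T_i}C_i=2\left(1-\frac1b\right)b^{k-1}>S_k .$$

No two tasks are feasible together, so $M^*=N$.

Now fix any legal release pattern. The *lifetime* of a job is the interval from its release to its deadline. For $i<j$, an interval of length $D_j$ meets at most $D_j/T_i+2\le2D_j/T_i$ lifetimes of $\tau_i$. Their total length is at most $\frac4bD_j$.

Apply this bound twice, for $i<j<k$. Within a lifetime of $\tau_k$, the instants covered by lifetimes of both $\tau_i$ and $\tau_j$ have total length at most $\frac{16}{b^2}D_k$.

Assume inductively that $\tau_1,\dots,\tau_{k-1}$ meet their deadlines. Consider a job of $\tau_k$ whose predecessors met theirs, and hence finished before its release. This job waits only while two higher-priority tasks execute. Its waiting time within its lifetime is therefore at most

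$$\frac{N^2}{2}\cdot\frac{16}{b^2}D_k=\frac{D_k}{b}=S_k .$$

So the job meets its deadline, which completes the induction. ∎

Thus no lower bound that is also valid for global scheduling can certify a constant factor for packing. The window and tolerance conditions of Lemma 7 avoid this limit because they use the fact that the tasks share one processor.

## 7 Concluding Remarks

The number of processors needed to partition a sporadic task set can be approximated within a constant factor in polynomial time. This holds for arbitrary deadlines and requires no speedup. DM scheduling with the linear test suffices, even against an optimal EDF partition. The constant factor depends on how the tasks are grouped before deadline-monotonic partitioning is applied. Without grouping, even exact tests do not give first-fit a bounded factor.

We chose the parameters to keep the proofs short, and the factor $945$ is too large to serve as a practical design margin. The best factor attainable in polynomial time remains open. Under EDF, it lies between $2$ and $945$ unless $\mathcal P=\mathcal{NP}$.

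## Appendix A

**Proof of Lemma 10.** We combine the profit rounding of Ibarra and Kim [13] with the multiplicative-weights approach to fractional covering [21].

*Finding an admissible set of large weight.* Suppose that a nonempty subset of the regular tasks has positive weights $y_j$. We show how to find a $1$-admissible set of these tasks whose weight is at least $\frac9{10}$ of the maximum.

Let $y_{\max}$ be the largest weight, and give $\tau_j$ the integer profit $p_j=\lfloor10Ny_j/y_{\max}\rfloor$. For $0\le p\le10N^2$, let $F(k,p)$ be the minimum utilization of a $1$-admissible set with last task $\tau_k$ and total profit $p$. Set $F(k,p)=\infty$ if no such set exists or if $p<0$.

Such a set is either $\{\tau_k\}$ or has the form $\mathbf X\cup\{\tau_k\}$. In the second case, $\mathbf X$ is $1$-admissible, its last window is left of $I_k$, and $U(\mathbf X)\le z_k$. Conversely, every such $\mathbf X$ can be extended by $\tau_k$. Hence $F(k,p)$ is the minimum of the following candidates:

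- $U_k$, if $p=p_k$;
- $U_k+F(i,p-p_k)$, for each $i<k$ with $C_i\le S_k$ and $F(i,p-p_k)\le z_k$.

The table, and a set of maximum profit, can be computed with $O(N^4)$ arithmetic operations. Rounding loses at most $N\cdot\frac{y_{\max}}{10N}=\frac{y_{\max}}{10}$ in weight. Every singleton is $1$-admissible, so the maximum weight is at least $y_{\max}$. The computed set therefore has at least $\frac9{10}$ of the maximum weight.

*Building the sets.* Let $e_j$ count the sets chosen so far that contain $\tau_j$. Call $\tau_j$ *unfinished* while $e_j<\mu$, and give it weight $(9/10)^{e_j}$. As long as an unfinished task exists, apply the procedure above to the unfinished tasks and take the result as the next set $\mathbf K_h$.

Each chosen set is nonempty, so the number $L$ of rounds is at most $\mu N$. At the end, every regular task has been chosen exactly $\mu$ times. The weights have $O(N)$ bits, so the procedure takes polynomial time.

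*Bounding $L$.* Let $\Phi$ be the total weight of the unfinished tasks. Initially, $\Phi\le N$. By Lemma 7, an optimal partition divides the unfinished tasks into at most $M^*$ sets that are $1$-admissible. The chosen set therefore has weight at least $0.9\,\Phi/M^*$.

Each task in the chosen set loses at least a tenth of its contribution to $\Phi$. So each round multiplies $\Phi$ by at most $1-0.09/M^*$. Just before the last round, some task is still unfinished, and hence

$$(9/10)^{\mu-1}\le\Phi\le N\exp\left(-\frac{0.09(L-1)}{M^*}\right).$$

Using $\ln N\le N=0.005\mu$ and $\ln(10/9)<0.106$, we obtain

$$0.09(L-1)\le M^*\bigl(0.005\mu+0.106(\mu-1)\bigr)\le0.111\,\mu M^*-0.106 .$$

It follows that $L\le\frac{0.111}{0.09}\mu M^*<\frac54\mu M^*$. ∎
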